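# Travelling waves of prescribed speed for general and quasilinear Schrödinger equations, and solitary waves of the three-dimensional Euler–Korteweg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth finite-energy travelling waves at every subsonic speed, in every dimension $N\ge2$, for a large class of Schrödinger equations with nonzero background. The class allows quasilinear terms and contains the planar cubic–quintic equation. We also construct solitary waves of the three-dimensional Euler–Korteweg system with arbitrary capillarity.

## 1. Introduction

Consider
$$i\partial_t\Psi+\tfrac12\Delta\Psi=\Big(V'(\rho)-\tfrac14\kappa(\rho)\Delta\rho-\tfrac18\kappa'(\rho)|\nabla\rho|^2\Big)\Psi,\qquad \rho=|\Psi|^2 .$$
Throughout, $V,\kappa\in C^\infty([0,\infty))$ and
$$V(1)=V'(1)=0,\qquad c_s^2:=V''(1)>0,\qquad K(\rho):=\frac{1+\rho\kappa(\rho)}{4\rho}>0 .$$
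The number $c_s$ is the speed of sound. Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{N-1}$. A travelling wave $\Psi=\psi(x_1-ct,y)$ solves
$$2ic\,\partial_1\psi=\Delta\psi+\Big(\tfrac12\kappa(\rho)\Delta\rho+\tfrac14\kappa'(\rho)|\nabla\rho|^2-2V'(\rho)\Big)\psi. \tag{1.1}$$
A bounded solution has *finite energy* if $\nabla\psi$ and $\rho-1$ belong to $L^2(\mathbb R^N)$. The conjecture that nonconstant finite-energy waves exist for every $c\in(0,c_s)$ goes back to Jones, Putterman and Roberts [JPR].

### Previous results

- For $\kappa=0$ and $N\ge3$, Mariş [Ma] proved the conjecture for general nonlinearities, including the cubic–quintic one. He left the plane open.
- For $\kappa=0$, $N=2$ and general $V$, Chiron and Mariş [CM1] obtained waves whose speed is a Lagrange multiplier and is not prescribed.
- For the planar Gross–Pitaevskii equation, $\kappa=0$ and $V=\frac14(1-\rho)^2$, Bellazzini and Ruiz [BR] obtained almost every speed. They remark that their method can be adapted to other nonlinearities. Gui, Lai, Qin and Wei [GLQW] recently obtained every speed for this particular equation. Juneman, Li and Wei [JLW] treat the related Landau–Lifshitz problem.
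- For $\kappa\ne0$, the one-dimensional theory is developed in [dLQ, LQ]. Audiard [Au] asked whether the multidimensional theory extends to the Euler–Korteweg system, the hydrodynamic form of the equation. He constructed small planar waves, and Chiron [Ch] constructed a planar branch near $c_s$.

I know of no earlier existence result for general capillarity when $N\ge3$, or away from $c_s$ when $N=2$.

### New results

For $0<c<c_s$ put
$$U_c(\rho)=V(\rho)-\frac{c^2(\rho-1)^2}{2\rho}.$$
This function has a nondegenerate local minimum, equal to $0$, at $\rho=1$. We say there is a *front below* $1$ if $U_c$ has a zero in $(0,1)$ and the one nearest to $1$ is a multiple zero. A *front above* $1$ is defined in the same way using $(1,\infty)$.

Let $\Sigma$ be the set of speeds at which **both** fronts exist. If $c\in\Sigma$, then $c^2$ is a critical value of $2\rho V(\rho)/(\rho-1)^2$ on both $(0,1)$ and $(1,\infty)$. In particular $\Sigma$ has measure zero, by Sard's theorem.

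**Theorem 1.** *Let $N\ge2$, $0<c<c_s$ and $\sup_{\rho>1}V'(\rho)>c^2/2$. If $N=2$, assume $c\notin\Sigma$. Then (1.1) has a smooth, bounded, nonconstant solution of finite energy.*

**Corollary 2.** *Suppose that*
$$V(\rho)\ge \frac{c_s^2(\rho-1)^2}{2\rho}\qquad\text{for }\rho\ge1. \tag{1.2}$$
*Then such a solution exists for every $N\ge2$ and every $c\in(0,c_s)$.*

Indeed, (1.2) gives $\sup_{\rho>1} V'\ge c_s^2/2$ and $U_c>0$ on $(1,\infty)$, so $\Sigma=\emptyset$.

Condition (1.2) puts no restriction on $V$ in $[0,1)$, where $V$ may be negative. It holds whenever $\rho^3V''(\rho)\ge V''(1)$ for $\rho\ge1$. It therefore covers, for every admissible $\kappa$:

- the cubic–quintic laws $V'=(\rho-1)(\rho-\nu)$, $\nu<1$;
- the saturable laws $V'=(1+\nu)^{-1}-(1+\nu\rho)^{-1}$, $\nu>0$;
- the powers $V'=\rho^n-1$, $n=1,2,\dots$

The Euler–Korteweg system is
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nabla V'(\rho)=\nabla\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\Big). \tag{1.3}$$

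**Theorem 3.** *Let $K,V$ be smooth near $1$, with $K(1)>0$, $V''(1)=c_s^2>0$ and $\Gamma:=3V''(1)+V'''(1)\ne0$. For every $c<c_s$ close enough to $c_s$, system (1.3) on $\mathbb R^3$ has a smooth, nonconstant, irrotational travelling wave of speed $c$ with $\rho-1\in H^1$ and $u\in L^2$. Moreover $\|\rho-1\|_\infty+\|u\|_\infty\to0$ as $c\to c_s$, so there is no vacuum.*

The semilinear case of Theorem 1 for $N\ge3$ is essentially contained in [Ma], and the planar Gross–Pitaevskii case is [GLQW]. Theorem 3 for $K=\mathrm{const}/\rho$ is covered by [CM2]. The new cases are general nonlinearities in the plane, quasilinear equations in all dimensions $N\ge2$, and general capillarity in Theorem 3. For potentials violating (1.2), planar speeds in $\Sigma$ remain undecided.

### Method

The action has coefficients depending on the unknown, so in general it is not differentiable in the energy space. We use the idea of Candela and Salvatore [CS]: differentiate it on $H^1\cap L^\infty$, make approximating sequences bounded by truncation, and ask for convergence only in a weaker topology. Their passage to the limit uses scalar test functions. For our system we replace it by comparison arguments.

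For $N\ge3$ we combine this idea with scaling arguments from [BL, Ma]. For $N=2$ we construct brake orbits, in the spirit of [AM]. The use of stable one-dimensional limits comes from [BR, GLQW]. The main new estimate is Lemma 7, which couples two Jacobi fields and holds for every $V$ and $\kappa$. Testing stability with cut-off Jacobi fields is classical; see [SZ].

## 2. Preliminaries

The letters $C,\alpha$ denote positive constants that may change from line to line. We write $D_R$ for a ball of radius $R$, and $\langle z,\xi\rangle=\operatorname{Re}(z\bar\xi)$.

Fix $k>1$ with $V'(k^2)>c^2/2$. All our solutions will satisfy $|\psi|\le k$. We may therefore modify $V$ and $\kappa$ on $(k^2,\infty)$ so that $V'>c^2/2$ there and $\kappa$ has compact support.

### The action

Define a smooth Riemannian metric on $\mathbb C$ by
$$g_z(\xi,\xi)=|\xi|_z^2=|\xi|^2+\kappa(|z|^2)\langle z,\xi\rangle^2 .$$
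It is uniformly equivalent to the Euclidean metric. Equation (1.1) is the Euler–Lagrange equation of $\mathcal L=a+\ell$, where
$$a=\tfrac12|\nabla_y\psi|_\psi^2,\qquad \ell=\tfrac12|\partial_1\psi|_\psi^2+V(\rho)-c\langle i\psi,\partial_1\psi\rangle .$$

Where $\psi=\sqrt\rho\,e^{i\theta}\neq0$, put $r=\int_1^\rho\sqrt K$, $m=1-1/\rho$ and $\mathcal U(r)=U_c(\rho)$. Then
$$a=\tfrac12|\nabla_yr|^2+\tfrac\rho2|\nabla_y\theta|^2,\qquad 
\ell+c\,\partial_1\theta=\tfrac12(\partial_1r)^2+\tfrac\rho2(\partial_1\theta-cm)^2+\mathcal U(r). \tag{2.1}$$
Let $e_0=|\partial_1\psi|^2+(\rho-1)^2$. Since $c<c_s$, there is a small $\delta>0$ such that
$$U_c(\rho)\ge\alpha(\rho-1)^2\quad\text{and}\quad \ell+c\,\partial_1\theta\ge\alpha e_0\qquad\text{wherever }|\rho-1|\le3\delta. \tag{2.2}$$

Let $\mathcal T(\Omega)$ be the space of functions in $H^1\cap L^\infty$ with compact support in $\Omega$. If $\psi\in H^1_{\rm loc}\cap L^\infty$ and $\phi\in\mathcal T$, the function $t\mapsto\int[\mathcal L(\psi+t\phi)-\mathcal L(\psi)]$ is smooth. We call $\psi$ a *weak solution* if its derivative at $0$ vanishes for all $\phi$.

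This derivative has the form $\int\sum_j\langle P_j,\partial_j\phi\rangle+\langle S,\phi\rangle$, where $P_j=\partial\mathcal L/\partial(\partial_j\psi)\in L^2_{\rm loc}$ and $S\in L^1_{\rm loc}$. It is continuous along uniformly bounded sequences of test functions that have a common compact support and converge in $H^1$. So smooth test functions suffice. A smooth solution is *stable* in $\Omega$ if the second variation $Q$ satisfies $Q(\phi,\phi)\ge0$ for all $\phi\in C_c^\infty(\Omega)$.

### Truncation

Let $Tz=z\min(1,k/|z|)$. Then
$$a(T\psi)\le a(\psi),\qquad \ell(T\psi)\le\ell(\psi)\qquad\text{a.e.} \tag{2.3}$$
The first inequality follows from (2.1). For the second, write
$$\ell=\tfrac12(\partial_1r)^2+\tfrac\rho2(\partial_1\theta-c)^2+V(\rho)-\tfrac{c^2}2\rho,$$
and note that $V-c^2\rho/2$ increases on $[k^2,\infty)$.

### Conservation laws and one-dimensional profiles

By phase and translation invariance, smooth solutions satisfy
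$$\sum_j\partial_j\langle P_j,i\psi\rangle=0,\qquad \sum_j\partial_j\langle P_j,\partial_l\psi\rangle=\partial_l\mathcal L. \tag{2.4}$$
Set
$$q=\langle P_1,i\psi\rangle+c=\langle i\psi,\partial_1\psi\rangle-c(\rho-1),$$
$$w=\sum_j\langle P_j,\partial_j\psi\rangle-\mathcal L=\tfrac12|\nabla\psi|^2_\psi-V(\rho).$$

Suppose that a solution depends only on $x_1$ and satisfies $|\psi|\le k$. Then $q$ and $w$ are constant. If both vanish, then $\psi$ has no zeros, because $q=c$ at a zero. Moreover
$$\theta'=cm,\qquad r''=\mathcal U'(r),\qquad (r')^2=2\,\mathcal U(r). \tag{2.5}$$
Suppose also that $0<|\rho-1|\le\delta$ somewhere. Then $\rho\to1$ exponentially in one direction. In the other direction, $\rho$ moves monotonically to the nearest zero $\rho_*\le k^2$ of $U_c$ on the same side of $1$. This zero exists because $\rho\le k^2$ and $U_c(0^+)=-\infty$. There are two cases.

- If $\rho_*$ is simple, $\rho$ reaches it and returns to $1$. We call this a *pulse*. Up to translation, there is at most one pulse density on each side of $1$.
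- If $\rho_*$ is multiple, $\rho$ converges to it. We call this a *front*.

## 3. Regularity

**Lemma 4.** *Let $\psi$ be a weak solution in an open set, with $|\psi|\le k$. If $N\ge3$, assume that each point has a neighbourhood in which*
$$\int_D|\nabla\psi|^2\le C\int_D(1+|\nabla\tilde\psi|^2) \tag{3.1}$$
*for all balls $D$ and all $\tilde\psi\in\psi+\mathcal T(D)$ with $|\tilde\psi|\le k$. Then $\psi$ is smooth.*

*Moreover, every smooth solution on $\mathbb R^N$ with $|\psi|\le k$ satisfies $\|\nabla^j\psi\|_\infty\le C_j$, with $C_j$ independent of $\psi$ and of $c\in(0,c_s)$.*

**Proof.** The equation says that the tension field of $\psi$, as a map into $(\mathbb C,g)$, is affine in $\partial_1\psi$, with coefficients that are smooth functions of $\psi$. Thus $\Delta\psi=H(\psi,\nabla\psi)$, where $H$ is a quadratic polynomial in $\nabla\psi$ with smooth coefficients. Continuous weak solutions of such systems are smooth [LU, Ch. 8]. So it suffices to prove continuity.

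Let $\lambda=(1+\rho\kappa)^{-1/2}$, $Z(z)=\lambda(|z|^2)z$ and $F(\rho)=\frac12\int_0^\rho\lambda^{-1}$. With $s=|z|$ we have $g=\lambda^{-2}ds^2+s^2d\theta^2$ and $Z=\lambda s\,\partial_s$. Hence the Lie derivative of $g$ along $Z$ is $2\lambda g$, and $g(Z,\cdot)=d(F(|z|^2))$. Testing with $\zeta Z(\psi)$, $\zeta\in C_c^\infty$, gives
$$\Delta F(\rho)=\lambda\big(|\nabla\psi|_\psi^2+2\rho V'-2c\langle i\psi,\partial_1\psi\rangle\big)\ge\alpha|\nabla\psi|^2-C. \tag{3.2}$$

*Continuity for $N=2$.* Since $g$ is Euclidean outside a compact set, we may regard $\psi$ as a map into a Riemannian torus. Embed that torus isometrically in a Euclidean space. The resulting map $v$ has tension field in $L^2_{\rm loc}$. It therefore solves $-\Delta v=\Omega\cdot\nabla v+f$, with $\Omega,f\in L^2_{\rm loc}$ and $\Omega$ antisymmetric. Every $H^1$ solution of such a system lies in $W^{2,p}_{\rm loc}$ for $1<p<2$ [ST, Theorem 1.1]. So $v$ is continuous.

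*Continuity for $N\ge3$.* Fix $x_0$. Test (3.2) with a cut-off times the superharmonic function $(|x-x_0|^2+t^2)^{(2-N)/2}$, and let $t\to0$. Since $0\le F\le C$, the function $|x-x_0|^{2-N}|\nabla\psi|^2$ is integrable near $x_0$. Thus
$$\mathcal D(x,R):=R^{2-N}\int_{D_R(x)}|\nabla\psi|^2+R$$
satisfies $\mathcal D(x_0,R)\to0$ as $R\to0$.

Apply (3.1) to $\psi-\zeta(\psi-\bar\psi)$, where $\zeta$ is a cut-off and $\bar\psi$ is the mean over $D_{2R}$. The usual hole-filling argument [GG] gives
$$\int_{D_R}|\nabla\psi|^2\le CR^{-2}\int_{D_{2R}}|\psi-\bar\psi|^2+CR^N. \tag{3.3}$$

We claim that for a small fixed $\tau$ there is $\varepsilon_0>0$ such that, for $x$ near $x_0$,
$$\mathcal D(x,R)\le\varepsilon_0\ \Longrightarrow\ \mathcal D(x,\tau R)\le\tfrac12\mathcal D(x,R).$$
Otherwise take counterexamples with $\varepsilon_n^2=\mathcal D(x_n,R_n)\to0$. Let $v_n$ be $\varepsilon_n^{-1}\psi(x_n+R_n\,\cdot)$ minus its mean over $D_1$. Then $\|\nabla v_n\|_{L^2(D_1)}\le1$ and $\|\Delta v_n\|_{L^1(D_1)}\le C\varepsilon_n$. A subsequence converges in $L^2$ to a harmonic function with Dirichlet integral at most $1$. By (3.3),
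$$\limsup\varepsilon_n^{-2}\mathcal D(x_n,\tau R_n)\le C\tau^2+\tau<\tfrac12,$$
a contradiction. Iterating the claim and applying Morrey's lemma gives Hölder continuity near $x_0$.

*Uniform bounds.* Suppose that entire solutions satisfy $|\nabla\psi_n(0)|\to\infty$. Rescale at a maximum point of $(1-|x|)|\nabla\psi_n(x)|$ so that the gradient there has norm one. Elliptic estimates give a nonconstant, smooth, bounded harmonic map $v:\mathbb R^N\to(\mathbb C,g)$ in the limit. It satisfies $\Delta F(|v|^2)\ge\alpha|\nabla v|^2$.

For $N=2$ this is impossible, since bounded subharmonic functions are constant. For $N\ge3$, the test function above, cut off at radius $R\to\infty$, gives $\int|x|^{2-N}|\nabla v|^2<\infty$. Hence $R^{2-N}\int_{D_R}|\nabla v|^2\to0$ as $R\to\infty$. This quantity is nondecreasing for smooth harmonic maps, so $v$ is constant, again a contradiction. Bounds on higher derivatives follow from elliptic estimates. ∎

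## 4. Proof of Theorem 1 for $N\ge3$

Fix a small $\delta_0>0$ and $\Theta\in C_c^\infty(\{|z|<k\})$ with $\Theta(z)=\arg z$ for $|z-1|\le\delta_0$. We may assume $\delta\le\delta_0$. Put $2^*=2N/(N-2)$ and
$$e^*=|\nabla\psi|^2+(\rho-1)^2+|\psi-1|^{2^*},\qquad \mathcal E=\Big\{\psi\in H^1_{\rm loc}\cap L^\infty:\int e^*<\infty\Big\},$$
$$b=\ell+c\,\partial_1\Theta(\psi),\qquad A=\int a,\qquad B=\int b .$$
The added derivative does not change the equation. By (2.1), $a+|b|\le Ce^*$, with $C$ depending on $\|\psi\|_\infty$. Replacing $\psi$ by $\psi_\sigma=\psi(x_1,y/\sigma)$ multiplies $A$ by $\sigma^{N-3}$ and $B$ by $\sigma^{N-1}$.

Let $\phi_0=e^{i\vartheta(x_1)}$, where $\vartheta$ passes smoothly and slowly from $0$ to $2\pi$ on a compact interval. Then
$$\int_{\mathbb R}\ell(\phi_0)=\tfrac12\int(\vartheta')^2-2\pi c<0. \tag{4.1}$$
Take a cut-off $\chi(y)$ with bounded gradient, equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge R+1$. Then $B(1+\chi(\phi_0-1))\le-\alpha R^{N-1}+CR^{N-2}$. So the following infimum is finite:
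$$\mu=\inf\{A(\psi):\psi\in\mathcal E,\ B(\psi)<-\beta_N\},\qquad \beta_3=0,\quad \beta_N=1\ \ (N\ge4).$$

**Step 1: a nontrivial weak limit.** By (2.3), there is a minimizing sequence with $|\psi_n|\le k$. We use the anisotropic Sobolev inequality
$$\|v\|_{2^*}^N\le C\|\partial_1v\|_2\|\nabla_yv\|_2^{N-1}. \tag{4.2}$$
By (2.2), $b\ge\alpha e_0-C\mathbf 1_{\{|\psi-1|>\delta\}}$ when $|\psi|\le k$. With $E_n=\int e_0(\psi_n)$, this gives
$$\beta_N+\alpha E_n\le C\,|\{|\psi_n-1|>\delta\}|\le C E_n^{1/(N-2)}A(\psi_n)^{(N-1)/(N-2)}. \tag{4.3}$$
For $N\ge4$ it follows that $E_n$ is bounded and $\mu>0$. For $N=3$ we rescale in $y$ so that $E_n=1$.

In both cases $\int e^*(\psi_n)$ is bounded, and the measure in (4.3) is bounded below. The functions $(|\psi_n-1|-\delta/2)^+$ are then bounded in $H^1$ and do not tend to zero in $L^p$ for $2<p<2^*$. By Lions' lemma [Li, Lemma I.1], their $L^2$ norms on suitable unit balls are bounded below. After translation and extraction, $\psi_n\to\psi$ weakly in $H^1_{\rm loc}$ and a.e., where
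$$\psi\in\mathcal E,\qquad \psi\not\equiv1,\qquad|\psi|\le k,\qquad A(\psi)\le\mu .$$

**Step 2: comparison.** For $\phi\in\mathcal T(\mathbb R^N)$ write $[A]_\phi=A(\psi+\phi)-A(\psi)$, and similarly $[B]_\phi$. We claim that for every $\eta>0$ there is $\tilde\psi\in\mathcal E$ with
$$A(\tilde\psi)\le\mu+[A]_\phi+C\eta,\qquad B(\tilde\psi)\le-\beta_N+[B]_\phi+C\eta. \tag{4.4}$$

By the pigeonhole principle there is $R$ with $\operatorname{supp}\phi\subset D_R$ and $\int_{D_{R+1}\setminus D_R}e^*(\psi_n)\le\eta$ along a subsequence. Let $\zeta$ be a standard cut-off between these two balls, and set
$$\tilde\psi_n=\psi_n+\zeta(\psi-\psi_n)+\phi .$$
Since $\psi_n\to\psi$ in $L^p_{\rm loc}$ for every finite $p$, the annulus contributes at most $C\eta+o(1)$ to either functional. On $D_R$ we have $\tilde\psi_n=\psi+\phi$. Both $\int_{D_R}a$ and $\int_{D_R}b$ are lower semicontinuous along $\psi_n$, since the integrands are convex in the gradient and their coefficients converge boundedly a.e. This proves (4.4).

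**Step 3: the equation.** Let $A',B'$ be the first variations at $\psi$. We show that $A'+\sigma^2B'=0$ for some $\sigma>0$. We also show that each point has a neighbourhood $O$ such that
$$[A]_\phi+\sigma^2[B]_\phi\ge-C[B]_\phi^2\qquad\text{if }\phi\in\mathcal T(O)\text{ and }|[B]_\phi|\text{ is small}. \tag{4.5}$$

Let $N\ge4$ and $\gamma=(N-3)/(N-1)$. Scaling gives $A\ge\mu(-B)^\gamma$ whenever $B<0$. By (4.4),
$$\mu+[A]_\phi\ge\mu(1-[B]_\phi)^\gamma\qquad\text{if }[B]_\phi<1 .$$
Both assertions follow, with $\sigma^2=\mu\gamma$.

Let $N=3$. Now (4.4) gives
$$[B]_\phi<0\ \Longrightarrow\ [A]_\phi\ge0. \tag{4.6}$$
Thus $B'\phi<0$ implies $A'\phi\ge0$. To obtain $\sigma>0$, it suffices to show that neither $A'$ nor $B'$ vanishes.

Suppose $A'=0$. As in (3.2), $\Delta_yF(\rho)=\lambda|\nabla_y\psi|_\psi^2$. Test with cut-offs $\chi_1(x_1)\chi_2(y/R)$. Since $F(\rho)-F(1)\in L^2(\mathbb R^3)$, the left side contributes $O(R^{-1})$. Hence $\nabla_y\psi=0$ and $\psi\equiv1$, a contradiction.

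Suppose $B'=0$. By Fubini's theorem, almost every slice $\psi(\cdot,y)$ is a weak, hence smooth, one-dimensional solution with $\int e_0\,dx_1<\infty$. On such a slice the constants $q$ and $w$ vanish, so $\rho$ is either identically $1$ or a pulse. The function
$$y\mapsto\int(\rho-1)^2\,dx_1$$
belongs to $W^{1,1}(\mathbb R^2)$ and takes at most three values. It is therefore zero. By (2.5), $\partial_1\psi=0$, and again $\psi\equiv1$, a contradiction.

To prove (4.5) for $N=3$, fix a point. Since $B'\ne0$ and points have zero capacity, there is $\phi_1\in\mathcal T$ that vanishes on a neighbourhood $O$ of the point and satisfies $B'\phi_1=-1$. Then $A'\phi_1=\sigma^2$.

Given $\phi$ as in (4.5), choose $t=[B]_\phi+O([B]_\phi^2)$ with $[B]_{t\phi_1}=-[B]_\phi$. Increments with disjoint supports add. Applying (4.6) to $\phi+t'\phi_1$ and letting $t'\downarrow t$ gives $[A]_\phi+\sigma^2t+O(t^2)\ge0$. This is (4.5).

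**Step 4: smoothness.** By Step 3, $\psi_\sigma$ is a weak solution of (1.1). Let $O'\subset O$ be open, and let $\tilde\psi=\psi+\phi$ with $\phi\in\mathcal T(O')$ and $|\tilde\psi|\le k$. Put
$$d=\int_{O'}(1+|\nabla\psi|^2),\qquad \tilde d=\int_{O'}(1+|\nabla\tilde\psi|^2).$$
By shrinking $O$ we may assume that $d$ is small. If $\tilde d\le d$, then $|[B]_\phi|\le Cd$, and (4.5) gives $\alpha d\le C\tilde d+Cd^2$. So in all cases $d\le C\tilde d$.

This gives (3.1) for $\psi_\sigma$, which is smooth by Lemma 4. ∎

For $N=3$, the solution $\psi_\sigma$ lies in $\mathcal E$ and satisfies $A(\psi_\sigma)\le\mu$.

## 5. Proof of Theorem 3

Subtracting an affine function from $V$, we may assume $V(1)=V'(1)=0$. Put $\kappa=4K-1/\rho$ near $1$. Extend $\kappa$ and $V$ so that the assumptions of Section 2 hold with $k=2$ for all $c<c_s$.

Let $\varepsilon^2=c_s^2-c^2$, and let $\psi$ be the smooth solution from Section 4. It suffices to prove that $\|\psi-1\|_\infty\to0$ as $\varepsilon\to0$. Indeed, $\rho=|\psi|^2$ and $u=\nabla\arg\psi$ then give a travelling wave of (1.3), by (2.1). Also $\|u\|_\infty\to0$, by interpolation and Lemma 4.

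All constants below are independent of $\varepsilon$. Where $|\psi-1|\le\delta_0$, formula (2.1) reads
$$b=\tfrac12K\rho^4(\partial_1m)^2+\tfrac\rho2(\partial_1\theta-cm)^2+\tfrac\rho2\varepsilon^2m^2+U_{c_s},\qquad U_{c_s}=\tfrac\Gamma6m^3+O(m^4). \tag{5.1}$$

**Step 1: $A(\psi)\le C\varepsilon$.** Take $\varphi\in C_c^\infty(\mathbb R^3)$. Consider the test map $(1-m)^{-1/2}e^{i\theta}$ with $\theta=\varepsilon\varphi(\varepsilon x_1,\varepsilon^2y)$ and $m=\partial_1\theta/c$. For this map $A\le C\varepsilon$, and
$$\varepsilon^{-1}B\to\int\frac{K(1)(\partial_1^2\varphi)^2+(\partial_1\varphi)^2}{2c_s^2}+\frac{\Gamma(\partial_1\varphi)^3}{6c_s^3}.$$
Since $\Gamma\ne0$, the limit is negative for a suitable $\varphi$. Hence $A(\psi)\le\mu\le C\varepsilon$.

**Step 2: three estimates.** Extend $1-|z|^{-2}$ from $\{|z-1|\le\delta_0\}$ to a function $M\in C_c^\infty(\mathbb C)$. For the rest of this section, set $m=M(\psi)$ and $\theta=\Theta(\psi)$ on all of $\mathbb R^3$. Define
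$$\mathfrak n=(\partial_1m)^2+(\partial_1\theta-cm)^2+\varepsilon^2m^2,\qquad\mathcal N=\int\mathfrak n<\infty,\qquad S_\eta=\{|\psi-1|>\eta\}.$$

Outside $S_{\delta_0}$ we have $|\partial_1\psi|^2\le C\varepsilon^{-2}\mathfrak n$. Applying (4.2) to $\min(|\psi-1|,\delta_0)$ and using Step 1 gives
$$\|\psi-1\|_6^6+\|\theta\|_6^6\le C\mathcal N. \tag{5.2}$$
Next apply (4.2) to $(|\psi-1|-\eta/2)^+$. The uniform gradient bound and (5.2) give
$$|S_\eta|\le C_\eta\varepsilon^2|S_{\eta/2}|\le C_\eta\varepsilon^2\mathcal N. \tag{5.3}$$
Finally, integration by parts and the boundedness of $m$ give
$$c\|m\|_3^3=-2\int\theta|m|\partial_1m-\int|m|m(\partial_1\theta-cm)\le C\mathcal N^{2/3}\|m\|_3+C\mathcal N^{1/2}\|m\|_3^{3/2}.$$
Therefore
$$\|m\|_3^3\le C\mathcal N. \tag{5.4}$$

**Step 3: two identities.** Let $\tilde P_j=\partial(a+b)/\partial(\partial_j\psi)$. Then $|\tilde P|^2\le Ce^*$, and the second law in (2.4) holds for $\tilde P$ and $a+b$. Multiply it by $x_l\chi(x/R)$, where $\chi$ is a cut-off, integrate, and let $R\to\infty$. This gives $\int|\partial_l\psi|_\psi^2=A+B$ for $l=2,3$. Summing over $l$, we find $B=0$.

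Let $Y$ be a smooth compactly supported vector field on $\mathbb C$ that equals $m\partial_m+\theta\partial_\theta$ on $\{|z-1|\le\delta_0\}$. A dot denotes the variation of a density in the direction $Y(\psi)$. Test the equation with $\chi(x/R)Y(\psi)$. The cut-off error is at most
$$\|\nabla\chi\|_3\,\|Y(\psi)\|_6\,\|\tilde P\|_{L^2(|x|>R)}\to0 .$$
Hence $\int(\dot a+\dot b)=0$. Since $|\dot a|\le Ca$ and $B=0$,
$$\int(3b-\dot b)\le C\varepsilon .$$

Each of the first three terms of (5.1) has the form $h(m)v^2$, with $h>0$ and $\dot v=v$. It contributes $(h-mh')v^2$ to $3b-\dot b$. The last term contributes $O(m^4)$. So for small $\eta$,
$$3b-\dot b\ge\alpha\mathfrak n-C\eta|m|^3\qquad\text{outside }S_\eta .$$
On $S_\eta$ all these densities are uniformly bounded. By (5.3) and (5.4),
$$\alpha\mathcal N\le C\varepsilon+(C\eta+C_\eta\varepsilon^2)\mathcal N .$$
Choosing first $\eta$ and then $\varepsilon$ small gives $\mathcal N\le C\varepsilon$. Now (5.2) and the uniform gradient bound imply $\|\psi-1\|_\infty\to0$. ∎

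## 6. The plane: construction of a solution

From now on $N=2$ and $y=x_2$.

**Proposition 5.** *There is a smooth solution $\psi$ on $\mathbb R^2$ with $|\psi|\le k$ and $|\psi(0)|\ne1$ such that*
$$\partial_2\psi\in L^2(\mathbb R^2),\qquad \int_{\{y>0\}}|\nabla\psi|^2+(\rho-1)^2<\infty. \tag{6.1}$$
*Moreover, $\psi$ is either even with respect to a horizontal line, or stable in $\mathbb R^2$.*

**Proof.** Let $\mathbb T=\mathbb R/L\mathbb Z$ with $L$ large. In Steps 1–3, constants may depend on $L$ unless stated otherwise.

Put $W(\phi)=\int_{\mathbb T}\ell(\phi)$ for $\phi\in H^1(\mathbb T)$, and $W=+\infty$ otherwise. On $\mathcal H=\{\phi\in L^2(\mathbb T):|\phi|\le k\}$ we have $W\ge\alpha\|\phi'\|_2^2-C$. So $W$ is lower semicontinuous on $\mathcal H$, and its sublevel sets are compact in the uniform norm. Define three subsets of $\mathcal H$:

- $\mathcal C$, the constants of modulus one;
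- $\mathcal G$, the $H^1$ maps of degree zero with $\big||\phi|^2-1\big|\le\delta$ everywhere;
- $\mathcal Z=\{W\le0\}\setminus\mathcal C$.

By (2.2),
$$W\ge\alpha\int_{\mathbb T}e_0\quad\text{on }\mathcal G,\qquad\text{with }\alpha\text{ independent of }L. \tag{6.2}$$
Thus $\mathcal Z\cap\mathcal G=\emptyset$. It follows that $\mathcal Z$ is compact and has positive $L^2$ distance $4d$ from $\mathcal C$.

**Step 1: a minimizing path.** Consider paths $\psi\in H^1_{\rm loc}(\mathbb R;L^2(\mathbb T))$ with values in $\mathcal H$. We require that the distance from $\psi(y)$ to $\mathcal Z$ tend to $0$ as $y\to-\infty$, and that the distance to $\mathcal C$ tend to $0$ as $y\to+\infty$. We minimize
$$J(\psi)=\int_{\mathbb R}\Big(\tfrac12h(y)^2+W^+(\psi(y))\Big)dy,\qquad h(y)^2=\int_{\mathbb T}|\partial_2\psi|^2_\psi\,dx_1,$$
where $W^+=\max(W,0)$. The segment from the map $\phi_0$ of (4.1) to $1$ shows that $\inf J\le J_0$, with $J_0$ independent of $L$.

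Paths of bounded cost are uniformly $\frac12$-Hölder in $L^2$. For each $s>0$, $W$ has a positive lower bound at distance at least $s$ from $\mathcal C\cup\mathcal Z$. Hence any path of finite cost approaches $\mathcal C\cup\mathcal Z$ at both ends. For the same reason, along a minimizing sequence, the times at which this distance is at least $d$ are covered by a bounded number of unit intervals.

After extraction, these intervals form finitely many groups of bounded diameter whose mutual distances tend to infinity. Between groups the path stays within $d$ of $\mathcal Z$ or within $d$ of $\mathcal C$. Some group has the first behaviour on its left and the second on its right. Translate that group to the origin.

The sequence is bounded in $H^1_{\rm loc}(\mathbb T\times\mathbb R)$. A subsequence converges weakly there, a.e., and locally uniformly as paths in $L^2$. By lower semicontinuity and the choice of the group, the limit $\psi$ is an admissible minimizer.

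**Step 2: the equation.** Put
$$y_+=\inf\{y:\psi(y)\in\mathcal C\},\qquad y_-=\sup\{y<y_+:\psi(y)\in\mathcal Z\},$$
allowing infinite values. We may take $\psi$ independent of $y$ beyond a finite endpoint. By lower semicontinuity, $W(\psi(y))$ has a positive lower bound on compact subsets of $I=(y_-,y_+)$.

For $\phi\in C_c^\infty(\mathbb T\times I)$ and $|t|\le1$, on each slice in $I$ where $W$ is finite,
$$|W(\psi+t\phi)-W(\psi)|\le C|t|\,(1+W(\psi)).$$
So $W(\psi+t\phi)>0$ on these slices for small $t$. By (2.3),
$$J(\psi)\le J(T(\psi+t\phi))\le J(\psi+t\phi).$$
Thus $t=0$ is a local minimum of $\int[\mathcal L(\psi+t\phi)-\mathcal L(\psi)]$. By Lemma 4, $\psi$ is a smooth stable solution in $\mathbb T\times I$.

Stretching any bounded time interval, and translating the rest of the path, cannot decrease $J$. This gives
$$h^2=2W(\psi)\qquad\text{in }I. \tag{6.3}$$

**Step 3: finite endpoints.** We claim that $\liminf h=0$ at a finite endpoint of $I$. The two cases are symmetric, so take $y_-=0$ and suppose the claim false.

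Choose $y_n\downarrow0$ with $h_n:=h(y_n)\le(1+o(1))\inf_{(0,y_n]}h$. Then $h_n\ge\alpha$. Put $l_n=\int_0^{y_n}h$. By (6.3), the cost of the path on $(0,y_n)$ is
$$\int_0^{y_n}h^2\ge(1-o(1))\,h_nl_n. \tag{6.4}$$
In particular $h_nl_n\to0$. The difference $\phi_n=\psi(y_n)-\psi(0)$ satisfies $\|\phi_n\|_2\le Cl_n$ and $\|\phi_n\|_{H^1}\le Ch_n$. Hence $\|\phi_n\|_\infty^2\le Ch_nl_n\to0$.

Consider the segment $\psi(0)+s\phi_n\in\mathcal H$, $0\le s\le1$. Freeze the coefficients of $\ell$ at $\psi(0)$ and use convexity in the derivative. Since $W(\psi(0))\le0$, we get, uniformly in $s$,
$$W(\psi(0)+s\phi_n)\le(s+o(1))\,h_n^2/2 .$$

By Minkowski's inequality, the pointwise $g$-distance between $\psi(0)$ and $\psi(y_n)$ has $L^2(\mathbb T)$ norm at most $l_n$. Since $\|\phi_n\|_\infty\to0$, the speed of the segment, measured as in the definition of $h$, is at most $(1+o(1))l_n$. Traversing the segment in time $l_n/h_n$ therefore costs at most
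$$\big(\tfrac12+\tfrac14+o(1)\big)h_nl_n .$$
Together with (6.4), this contradicts minimality and proves the claim.

Now integrate the equation by parts up to slices on which $h\to0$. The boundary terms vanish in the limit. So the first variation over $\mathbb T\times I$ also vanishes for smooth test functions that do not vanish at a finite endpoint.

If $y_+$ were finite, the constant extension would thus be a weak solution across $y_+$, hence smooth. Call the constant $z_0$. Locally $|\Delta\psi|\le C(|\nabla\psi|+|\psi-z_0|)$. Unique continuation [Ar] would give $\psi\equiv z_0$ for $y>y_-$, which is impossible. So $y_+=+\infty$.

If $y_-$ is finite, we extend $\psi|_{\{y\ge y_-\}}$ by even reflection, which gives a weak solution for the same reason. In either case we obtain a smooth solution $\psi_L$ on the whole cylinder. It is stable in $\{y>y_-\}$ and satisfies $\int_{\mathbb R} h^2\le2J_0$. By Lemma 4, its derivatives are bounded independently of $L$.

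**Step 4: the limit $L\to\infty$.** As $y\to+\infty$, the slices of $\psi_L$ approach $\mathcal C$ uniformly, so they lie in $\mathcal G$. As $y\downarrow y_-$, they approach $\mathcal Z$ uniformly. Since the degree is a homotopy invariant and $\mathcal Z\cap\mathcal G=\emptyset$, there is a last slice on which $\max|\rho-1|=\delta$.

Translate so that this slice is $y=0$ and $|\rho(0)-1|=\delta$. Then $y_-\le0$, and all slices with $y\ge0$ lie in $\mathcal G$. By (6.2), the energy in $\{y>0\}$ is bounded independently of $L$.

A subsequence of $\psi_L$ converges in $C^\infty_{\rm loc}(\mathbb R^2)$, and Fatou's lemma gives (6.1). After a further extraction, either $y_-$ converges and the limit is even about a horizontal line, or $y_-\to-\infty$ and the limit is stable in $\mathbb R^2$. ∎

## 7. The plane: finite energy

Let $\psi$ be the solution of Proposition 5, and put $X=\partial_2\psi$. It is nonconstant, because $|\psi(0)|\neq1$ and (6.1) holds.

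Differentiating the equation gives $|\Delta X|\le C(|X|+|\nabla X|)$. So $\nabla X\in L^2$, by Caccioppoli's inequality. Thus $(\rho-1,\nabla\psi)$ lies in $L^2(\{y>0\})$, and its $y$-derivative lies in $L^2(\mathbb R^2)$. It therefore lies in $L^2(\{y>t\})$ for every $t$. If $\psi$ is even about a horizontal line, its energy is finite.

The next proposition handles the other case and completes the proof of Theorem 1.

**Proposition 6.** *Let $c\notin\Sigma$. A smooth solution with $|\psi|\le k$ that satisfies (6.1) and is stable in $\mathbb R^2$ has finite energy.*

**Lemma 7.** *For such a solution, $q,w\in L^2(\mathbb R^2)$. This does not require $c\notin\Sigma$.*

**Proof.** The fields $X$, $i\psi$ and $\partial_1\psi$ are bounded solutions of the linearized equation. Let $Y$ be any one of them, and let $\pi_j(Y)$ be the variation of $P_j$ in the direction $Y$. By symmetry,
$$\pi_j(\partial_l\psi)=\partial_lP_j,\qquad\pi_j(i\psi)=iP_j .$$

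Take real $\zeta,\beta\in C_c^\infty(\mathbb R^2)$, and let $\mathcal Q$ be the integrand of the bilinear form $Q$. The product rule gives
$$\mathcal Q(\zeta X,\beta Y)=\zeta\beta\,\mathcal Q(X,Y)+\sum_j\Big(\zeta\,\partial_j\beta\,\langle\pi_j(X),Y\rangle+\beta\,\partial_j\zeta\,\langle\pi_j(Y),X\rangle\Big)+g_\psi(X,Y)\nabla\zeta\cdot\nabla\beta .$$
Integrating and subtracting $Q(Y,\zeta\beta X)=0$, we obtain
$$Q(\zeta X,\beta Y)=\int g_\psi(X,Y)\nabla\zeta\cdot\nabla\beta+\int\zeta\,\nabla\beta\cdot\omega, \tag{7.1}$$
where $\omega_j=\langle\pi_j(X),Y\rangle-\langle\pi_j(Y),X\rangle$. The same computation with equal fields gives
$$Q(\zeta X,\zeta X)=\int|X|_\psi^2|\nabla\zeta|^2,\qquad Q(\beta Y,\beta Y)=\int|Y|_\psi^2|\nabla\beta|^2. \tag{7.2}$$

For $Y=i\psi$ we have $\omega_j=\partial_2\langle P_j,i\psi\rangle$. For $Y=\partial_1\psi$ we have $\omega_j=\partial_2\langle P_j,\partial_1\psi\rangle-\partial_1\langle P_j,\partial_2\psi\rangle$. By (2.4), in both cases
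$$\omega=(\partial_2f,-\partial_1f),$$
with $f=q$ in the first case and $f=w$ in the second.

Since $Q\ge0$, it satisfies the Cauchy–Schwarz inequality. Combining this with (7.1) and (7.2), and integrating by parts, gives
$$\Big|\int f\,(\partial_1\zeta\,\partial_2\beta-\partial_2\zeta\,\partial_1\beta)\Big|\le C\|X\|_2\|\nabla\zeta\|_\infty\|\nabla\beta\|_2 .$$
Take $\zeta=x_l\chi(x/R)$, with $R$ so large that the cut-off equals $1$ on $\operatorname{supp}\beta$. Then $\|\nabla\zeta\|_\infty\le C$ independently of $R$. Hence
$$\Big|\int f\,\partial_l\beta\Big|\le C\|\nabla\beta\|_2,\qquad l=1,2 .$$

So $\partial_lf=\sum_j\partial_jF_{lj}$ with $F_{lj}\in L^2$. Define $f_0\in L^2$ by $\hat f_0=\sum_{l,j}\xi_l\xi_j|\xi|^{-2}\hat F_{lj}$. Then $f-f_0$ is harmonic and lies in $L^2+L^\infty$, so it is constant. By (6.1), $f\in L^2(\{y>0\})$, so the constant is zero. ∎

**Proof of Proposition 6.** The functions $q,w,X$ are Lipschitz and square integrable, so they tend to zero at infinity. Likewise $\rho\to1$ at infinity in $\{y\ge0\}$. Since $|q-c|\le C|\psi|$, the modulus $|\psi|$ is bounded below outside a disc.

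**Step 1: limits at infinity.** If $|x_n|\to\infty$, a subsequence of $\psi(x_n+\cdot)$ converges in $C^\infty_{\rm loc}$. The limit is a stable solution that depends only on $x_1$ and has $q=w=0$.

This limit cannot be a pulse; compare [GLQW, Proposition 2.2]. Indeed, vary $(r,\theta)$ by $(\xi(x_1),\beta(x_1))\chi(y/R)$ and let $R\to\infty$. By (2.1) and (2.5), stability gives
$$\int_{\mathbb R}(\xi')^2+\mathcal U''(r)\xi^2+\rho\Big(\beta'-c\frac{dm}{dr}\xi\Big)^2\ge0\qquad\text{for all }\xi,\beta\in C_c^\infty(\mathbb R).$$
For fixed $\xi$, the last term can be made arbitrarily small: take a primitive of $c\frac{dm}{dr}\xi$ and cut it off slowly. So $-d^2/dx_1^2+\mathcal U''(r)\ge0$. For a pulse, $r'\in H^1$ lies in the kernel of this operator and changes sign. That is impossible for a ground state.

Consequently, if $\rho(x_n)=\bar\rho$ with $0<|\bar\rho-1|\le\delta$, every such limit is a front.

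Call the sign $\pm$ *active* if $\limsup_{|x|\to\infty}\pm(\rho-1)>0$. For an active sign, choose $\bar\rho$ close to $1$ on that side. The intermediate value theorem on large circles shows that $\{\rho=\bar\rho\}$ is unbounded. So there is a front on that side of $1$. Its density stays at most $k^2$, so it is a front for the unmodified $V$. Since $c\notin\Sigma$, at most one sign is active.

**Step 2: an inactive sign.** Write $f^\pm=\max(\pm f,0)$. We show that if $\pm$ is inactive, then $r^\pm\in H^1$ outside a disc.

By (2.1), outside a disc,
$$\Delta r=\mathcal U'(r)+f_1,\qquad f_1=K^{-1/2}\Big(\frac{q^2-2cq}{2\rho^2}+\frac12(\partial_2\theta)^2\Big)\in L^2 .$$
Since $r^\pm\to0$ at infinity and $\mathcal U''(0)>0$, we have $\pm\,\mathcal U'(r)\,r^\pm\ge\alpha(r^\pm)^2$ for $|x|\ge R$, with $R$ large.

Let $\zeta=\chi e^{-t|x|}$, where $\chi$ vanishes on $D_R$ and equals $1$ outside $D_{R+1}$. Testing with $\pm\zeta^2r^\pm$ gives
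$$\int\zeta^2\big(|\nabla r^\pm|^2+(r^\pm)^2\big)\le C\int\zeta^2f_1^2+C\int|\nabla\zeta|^2(r^\pm)^2\le C+Ct^2\int\zeta^2(r^\pm)^2 .$$
Absorb the last term and let $t\to0$.

**Step 3: no sign is active.** Suppose that $\pm$ is active, so that $\mp$ is inactive. Take $\bar\rho$ as in Step 1. By that step, at all sufficiently distant points of $\{\rho=\bar\rho\}$,
$$y<0,\qquad|\partial_1\rho|\ge\alpha,\qquad|\partial_2\rho|\le\tfrac12|\partial_1\rho| .$$
Starting from a distant such point, follow the level set downward as a graph $x_1=\gamma(y)$, with $|\gamma'|\le\frac12$. The quantity $|\gamma(y)|+|y|$ increases as $y$ decreases. So the graph stays in the distant region and continues to $y=-\infty$, with $|\gamma(-t)|\le C+t/2$.

As $t\to\infty$, every limit of translates centred at $(\gamma(-t),-t)$ is a front. On a front, $m^\pm$ has a positive lower bound on a half-line. Hence
$$\int_{-t}^tm^\pm(x_1,-t)\,dx_1\longrightarrow\infty. \tag{7.3}$$

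On the other hand, $\psi$ has no zeros outside a disc. So the circulation of $\nabla\theta$ around $\partial[-t,t]^2$ is independent of $t$ for large $t$. We have
$$\partial_1\theta=cm^+-cm^-+q/\rho,\qquad|\partial_2\theta|\le C|X| .$$
It follows that
$$\int_{-t}^tm^\pm(x_1,-t)\,dx_1\le C+C\int_{\partial[-t,t]^2}G,\qquad G=|q|+|X|+m^\mp+m^\pm\mathbf 1_{\{y>0\}} .$$
By Lemma 7, Step 2 and (6.1), $G$ is square integrable outside a disc. The Cauchy–Schwarz inequality then gives
$$\int_R^\infty\Big(\int_{\partial[-t,t]^2}G\Big)^2\frac{dt}t<\infty .$$
So the boundary integral tends to zero along some sequence $t\to\infty$. This contradicts (7.3).

Both signs are therefore inactive. By Step 2, $r\in H^1$ outside a disc. Then $\partial_1\theta=cm+q/\rho$ and $\partial_2\theta$ are square integrable there as well. Hence $\psi$ has finite energy. ∎
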